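# Two families of arches solve Bellman's problem for circular sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellman's lost-in-a-forest problem of 1956 asks for a shortest path that is certain to reach the boundary of a forest of known shape. We solve it for circular sectors. The answer was known for angles of at least $30^\circ$, where it is a segment. Between $20^\circ$ and $30^\circ$ it consists of three sides of an isosceles trapezoid, and below $20^\circ$ of six segments and four elliptic arcs. In each range the length is the minimum of an explicit function of one variable. It follows that Wetzel's $30^\circ$ sector has the least area among all sectors that cover every unit arc.

## 1 Introduction

A hiker knows the shape of a forest but not her position or heading in it. Bellman [2] asked for her best route out. A rectifiable arc is an *escape path* if no congruent copy of it lies in the interior of the forest, and the problem is to find a shortest one. A convex forest covers every unit arc exactly when its escape paths all have length at least one, so the question is closely tied to Moser's worm problem.

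Few forests have been solved; see the survey of Finch and Wetzel [5]. For a strip of unit width, Zalgaller [15] found a convex arch of length $2.278\ldots$. Certain isosceles triangles were solved by Coulton and Movshovich [3, 7] and by Temerev and Doria [10]. Deng has announced a solution for all isosceles triangles (see [11]).

Let $L(\theta)$ be the least length of an escape path for the sector of unit radius and angle $\theta$. Wetzel's work of 1973 on sectorial covers shows that $L(\theta)$ is the diameter of the sector when $\theta\ge60^\circ$ [12, 5]. Panraksa and Wichiramala [8] proved that the $30^\circ$ sector covers all unit arcs, which extends this to $\theta\ge30^\circ$. For smaller angles, Wetzel and Wichiramala [14] showed that $L(\theta)\ge\sin2\theta$, and Zalgaller's arch gives $L(\theta)<2.279\sin\theta$. We know of no angle below $30^\circ$ for which $L(\theta)$ had been determined.

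Here we determine it for all these angles. The key idea comes from [8]: place the arc in two angles of size $\theta$, each touched at three alternating points, and unfold it. We use unfolding in its linear form, summation by parts, as in [4, 6, 9, 10]. The division of one coefficient between two contacts on the same side appears in [9]. The new parts are the extremal arcs, an estimate that excludes zigzags for every $\theta\le30^\circ$, and sharp estimates for the remaining arcs. The proof needs no computer.

## 2 Preliminaries

Let $0<\theta\le30^\circ$, $\sigma=\sin\theta$ and $e_0=2\sin(\theta/2)=\sigma/\cos(\theta/2)$. Put
$$u(x)=(\cos x,\sin x),\qquad w(x)=u(x-90^\circ).$$
Integrals and derivatives are taken in radians. The support function of an arc $\gamma$ is $h(x)=\max_{Z\in\gamma}Z\cdot u(x)$. A side has *normal* $x$ if its outer normal is $u(x)$.

A *wedge* is a closed angular region of size $\theta$. The *reach* of a wedge containing $\gamma$ is the greatest distance from its apex to $\gamma$. Moving the sides inward until they support $\gamma$ does not increase the reach. Hence the following are equivalent: $\gamma$ is an escape path; every supporting wedge has reach at least $1$; every wedge containing $\gamma$ has reach at least $1$.

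Call a polygonal arc *reduced* if it is simple and its vertices, at least three in number, are exactly the corners of its convex hull. We write $\prec$ for the order along the arc. The first lemma is a version of the $\Lambda$-property [1, 3, 8, 14]. We prove it after the main theorem.

**Lemma 1.** *Let $\gamma$ be a reduced arc whose hull has angles greater than $\theta$ at both endpoints. Every initial or final run of vertices of $\gamma$ is consecutive on the hull. Moreover, for $j=1,2$ there are a supporting wedge with apex $V_j$ and vertices $A_j\prec M_j\prec B_j$, such that $A_jB_j$ is a hull edge on one side of the wedge, $M_j$ is on the other side, and the following hold.*

1) *If $X$ and $Y$ are vertices farthest from $V_2$ and $V_1$, respectively, then $X\preceq M_1\preceq M_2\preceq Y$.*

2) *If the two edges differ, then $M_1\preceq A_2$ and $B_1\preceq M_2$.*

3) *If they coincide, place the edge horizontally, with $A_1$ on the left and $\gamma$ above it. Then the sides through $M_1$ and $M_2$ have normals $90^\circ+\theta$ and $90^\circ-\theta$. Counterclockwise on the hull, the vertices $\succeq M_2$ run from $B_1$ to $M_2$, and the vertices $\preceq M_1$ run from $M_1$ to $A_1$.*

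Let $\Omega$ be the Reuleaux triangle with vertices $0$, $w(0)$ and $w(60^\circ)$. It is convex, has diameter $1$, and contains $w(x)$ for $0\le x\le60^\circ$. A *system* is a finite signed measure $\mu$ on $[-90^\circ,90^\circ-\theta]$ such that

- the partial sums $\int_{[-90^\circ,x]}u\,d\mu$ lie in $\Omega$ for $x<90^\circ-\theta$, and
- the total $\int u\,d\mu$ is horizontal and has norm at most $1$.

Its *value* on $\gamma$ is $\int h\,d\mu$. Mirror images are always taken in the vertical axis.

**Lemma 2.** 1) *Let $P_1\preceq\dots\preceq P_N$ lie on an arc $\gamma$. If the vectors $f_j$ have sum zero and $|f_1+\dots+f_j|\le K$ for all $j$, then $\sum f_j\cdot P_j\le K\operatorname{length}\gamma$.*

2) *In the position of Lemma 1(3), take two systems with the same total. The value of one on $\gamma$ plus the value of the other on the mirror image of $\gamma$ is at most the length of $\gamma$.*

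*Proof.* Part 1 follows from $\sum f_j\cdot P_j=\sum_{j<N}(f_1+\dots+f_j)\cdot(P_j-P_{j+1})$.

For part 2, assign each direction $x$ of the first system to a supporting vertex, monotonically, with $-90^\circ$ assigned to $B_1$ and $90^\circ-\theta$ to $M_2$. Give each vertex the integral of $u\,d\mu$ over its directions. Do the same on the left with the mirrored second system. All these vectors sum to zero.

A final run of vertices after $M_2$ receives an interval of directions that omits $90^\circ-\theta$. Its sum is a difference of two points of $\Omega$, so it has norm at most $1$. The same holds for initial runs before $M_1$. Between $M_1$ and $M_2$ the partial sum is the total, up to sign. Now apply part 1. ∎

For $0<d<1$ put
$$R(d,\psi)=\sqrt{1-d^2\cos^2\psi}-d\sin\psi .$$
This is the positive root $r$ of $r^2+2rd\sin\psi+d^2=1$. It decreases in $\psi$ on $[-90^\circ,90^\circ]$, down to $R(d,90^\circ)=1-d$. It decreases in $d$ when $0\le\psi\le90^\circ$. Also
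$$\sigma R(d,\beta)=d\cos(\theta+\beta)\qquad\text{if } d=\sigma/\cos\beta. \tag{1}$$
As a function of $\psi$, $R$ is the support function of an ellipse with a focus at the origin. So an inequality $Z\cdot u(\psi)\ge R(d,\psi)$ that holds at two angles less than $180^\circ$ apart also holds between them. We call this *interpolation*.

Fix a point $A$ and a line $(Z-A)\cdot u(x)=\sigma r$ with $r\ge0$. Two wedges have this line as a side with normal $x$ and have their other side through $A$:

- $\mathcal D(x)$, with second normal $x-\theta+180^\circ$ and apex $A+r\,u(x-\theta+90^\circ)$;
- $\mathcal U(x)$, with second normal $x+\theta+180^\circ$ and apex $A+r\,u(x+\theta-90^\circ)$.

By the law of cosines, the point $A+d\,u(\tau)$ is at distance at least $1$ from the apex exactly when
$$r\ge R(d,x-\theta-\tau)\ \text{ for }\mathcal D(x),\qquad r\ge R(d,\tau-\theta-x)\ \text{ for }\mathcal U(x). \tag{2}$$

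We now build two families of arches. An arch with base $e$ has endpoints $A=(-e/2,0)$ and $B=(e/2,0)$.

**Elliptic arches.** Let $\theta\le20^\circ$, $e_1=\sigma/\cos(30^\circ-\theta)$ and $e_0\le e\le e_1$. Put $T=(0,(1-e/2)\tan\theta)$ and write $T-A=d\,u(\tau)$. Then
$$\tan\tau=(2/e-1)\tan\theta,\qquad d=\sigma/\sin(\tau+\theta),\qquad e=2d\cos\tau .$$
Define
$$\alpha=\theta+\arccos(\sigma/e),\qquad \alpha'=2\tau-90^\circ,$$
$$r_B(x)=R(e,x-\theta),\qquad r_T(x)=R(d,\tau-\theta-x).$$

**Lemma 3.** 1) *We have $e\le d\le e_1<0.35$ and $\alpha\le30^\circ\le\tau/2\le\alpha'<37^\circ$. Also $\alpha'+\theta<51^\circ$ and $2\alpha'+\theta<82^\circ$.*

2) *On $[\alpha,\alpha']$ the function $r_B$ decreases and $r_T$ increases. They agree at some $\alpha^*\in[\tau/2,\alpha']$, and $\alpha'-\alpha^*<0.092$ radians.*

*Proof.* From $\sigma<e\le e_1$ we get $\alpha\le30^\circ$ and
$$60^\circ\le\tau<\bar\tau(\theta):=\arctan\frac{2-\sigma}{\cos\theta}.$$
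The lower bound gives $e\le d\le e_1\le2\sin10^\circ$. The derivative $\bar\tau'=(2\sigma-1)/(5-4\sigma)$ lies in $[-1/5,0]$. So $\bar\tau$ decreases, while $2\bar\tau+\theta$ and $4\bar\tau+\theta$ increase. Part 1 follows from $\bar\tau(0)<63.5^\circ$ and $\bar\tau(20^\circ)<60.5^\circ$.

Since $d\ge e$, we have $r_T(\tau/2)\le r_B(\tau/2)$. By (1), $r=r_T(\alpha')$ equals $\sin\tau/\sin(\tau+\theta)$. Expansion gives
$$r^2+2re\sin(\alpha'-\theta)+e^2-1=\frac{\sigma(2\sin\alpha'-1)\cos(\alpha'-\theta)}{\sin^2(\tau+\theta)}\ge0,$$
so $r_T(\alpha')\ge r_B(\alpha')$. Finally, $\alpha'-\tau/2<5.25^\circ$. ∎

For $\alpha\le x\le\alpha'$ put $G(x)=A\cdot u(x)+\sigma\max(r_B(x),r_T(x))$. The lines $Z\cdot u(x)=G(x)$ envelop two elliptic arcs joined by a common tangent. By (1), the first line passes through $B$ and the last through $T$. Differentiation shows that, going counterclockwise, the first point of tangency lies at distance $e\sin(\alpha-\theta)/\cos\theta$ after $B$, and the last at distance $d\cos(\tau+\theta)/\cos\theta$ before $T$.

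Adding these two tangent segments gives a convex arc from $B$ to $T$. Together with its mirror image it forms the *elliptic arch* with base $e$. Integration by parts gives its length:
$$\begin{aligned}\ell(e)&=2\Big(B\cdot w(\alpha)-T\cdot w(\alpha')+\int_\alpha^{\alpha'}G\,dx\Big)\\&=e(1+2\sin\alpha)+2\sigma\int_\alpha^{\alpha'}\max(r_B,r_T)\,dx.\end{aligned} \tag{3}$$
For $e=e_1$ the arch is two sides of an equilateral triangle, and $\ell(e_1)=2e_1$.

**Trapezoidal arches.** Let $20^\circ\le\theta\le30^\circ$ and $7^\circ\le\beta\le10^\circ$. Put
$$\rho=2\beta,\qquad d=\sigma/\cos\beta,\qquad b=d\sin(\theta+\beta),\qquad H=d\cos(\theta+\beta),$$
and define $a$, $\nu$ and $E$ by
$$\rho+2a=\arcsin(\sin\rho+H),\qquad \nu=\rho+a,\qquad E=b+H\tan\nu .$$
Thus $2\sin a=H/\cos\nu$. Take the base $e=E$ and put
$$T=A+(b,H)=B-u(\rho)+u(\rho+2a).$$
Let $T'$ be the mirror image of $T$. The *trapezoidal arch* is $AT'TB$. By part 1 of the next lemma, its length is
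$$\ell^*(\beta)=4\sin a+2b-E. \tag{4}$$

**Lemma 4.** 1) *We have $a\le\theta/2$ and $E\le2b$.*

2) *As $\beta$ increases, $\nu$ and $E$ increase and $2b-E$ decreases.*

3) *There are $7^\circ<\beta_0\le\beta_1\le10^\circ$ with $E(\beta_0)=e_0$ and $\nu(\beta_1)=30^\circ$.*

4) *If $\beta\ge\beta_0$, then $d\le E$, $\ \theta+\beta\ge30^\circ$ and $2\nu+\theta+\beta\ge90^\circ$.*

*Proof.* 1) The inequality $H\le\sin(\rho+\theta)-\sin\rho$ reduces to $\cos(3\theta/2+\beta)\le\cos(\theta/2+3\beta)$, which holds because $\beta\le\theta/2$. So $a\le\theta/2$. Hence $\nu\le\theta+\beta$, which means $E\le2b$.

2) Put $\varphi=\rho+2a$ and $c=E-b=\cos\rho-\cos\varphi$. Differentiating in $\rho$, we find
$$b'=\frac{\sigma\cos\theta}{2\cos^2\beta}>0,\qquad \varphi'\cos\varphi=\cos\rho-\frac{\sigma^2}{2\cos^2\beta}>0,$$
$$(c'-b')\cos\varphi=\sin2a-\frac{\sigma\cos(\varphi-\theta)}{2\cos^2\beta}.$$
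The last expression is positive, since $\sin2a\ge H\cos a\ge\sigma\cos40^\circ\cos15^\circ>0.7\sigma$.

3) The height $H$ increases with $\theta$, and
$$\frac E{e_0}=\frac{\cos(\theta/2)\sin(\theta+\beta+\nu)}{\cos\beta\cos\nu}.$$
In our range this expression increases in each of $\theta$, $\beta$ and $\nu$. At $\beta=7^\circ$, comparison with $\theta=30^\circ$ gives $H<0.4024$, $\nu<27.1^\circ$ and $E/e_0<0.99$. At $\beta=10^\circ$, comparison with $\theta=20^\circ$ gives $\nu\ge30^\circ$. So $\beta_1$ exists, and $\beta_1=15^\circ-a/2\ge15^\circ-\theta/4$. Therefore
$$\frac{E(\beta_1)}{e_0}\ge\frac{\cos(\theta/2)\sin(45^\circ+3\theta/4)}{\cos(15^\circ-\theta/4)\cos30^\circ}.$$
The right side is $1$ at $\theta=20^\circ$. Its logarithmic derivative is at least $\frac34\cot67.5^\circ-\frac12\tan15^\circ-\frac14\tan10^\circ>0$. So $E(\beta_1)\ge e_0$, and $\beta_0$ exists.

4) We have $d\le e_0\le E\le2d\sin(\theta+\beta)$. Also $\tan\nu\ge(d-b)/H=\tan\big(45^\circ-(\theta+\beta)/2\big)$. ∎

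**Lemma 5.** *Every elliptic arch, and every trapezoidal arch with $\beta\ge\beta_0$, is an escape path.*

*Proof.* In both families write $T-A=d\,u(\tau)$ with $\tau=90^\circ-\theta-\beta$, so that $d=\sigma/\cos\beta$. Define $\alpha,\alpha',r_B,r_T$ by the formulas above. For an elliptic arch put $T'=T$. Let $g(x)=h(x)-A\cdot u(x)$.

The arch lies above $AB$, between the vertical lines through $A$ and $B$. So, up to mirror images, its supporting wedges are $\mathcal D(x)$ for $\theta/2\le x\le90^\circ+\theta$ and $\mathcal U(x)$ for $-\theta/2\le x\le90^\circ-\theta$, with $\sigma r=g(x)$. Note that a wedge has reach at least $1$ if some point of the arch is at distance at least $\sigma$ from one of its side lines.

Consider $\mathcal D(x)$. For $x\le\alpha$, the point $B$ is at distance $e\cos(x-\theta)\ge\sigma$ from the side through $A$; here we use $e\ge e_0$. For $x\ge\alpha$ it suffices by (2) to show that $g\ge\sigma r_B$. The inequality
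$$(T'-A)\cdot u(x)\ge\sigma r_B(x)$$
is an equality at $x=90^\circ+\theta$. For an elliptic arch it also holds at $\alpha'$, by Lemma 3, and $g\ge\sigma r_B$ on $[\alpha,\alpha']$ by construction. For a trapezoidal arch it holds at $\alpha$, because $d\le e$ gives $(T'-B)\cdot u(\alpha)=d\sin(\alpha-\theta-\beta)\ge0$. Interpolation covers the remaining angles.

Consider $\mathcal U(x)$. We have $(T-A)\cdot u(y)\ge\sigma$ for $|y-\tau|\le\beta$. Taking $y=x+\theta$ and $y=x$ settles the intervals $[\alpha',90^\circ-2\theta]$ and $[\alpha'+\theta,90^\circ-\theta]$.

For an elliptic arch these intervals meet, since $d\ge e_0$. We have $g\ge\sigma r_T$ on $[\alpha,\alpha']$ by construction. For $x\le\alpha$,
$$g(x)\ge e\cos\alpha=\sigma r_B(\alpha)\ge\sigma r_T(\alpha)\ge\sigma r_T(x).$$
So (2) applies.

For a trapezoidal arch and $x\le\alpha'$, Lemma 4(4) gives $|x|\le\theta+\beta$. Hence
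$$g(x)\ge e\cos x\ge d\cos(\theta+\beta)=\sigma r_T(\alpha')\ge\sigma r_T(x).$$
There remains $90^\circ-2\theta\le x\le\alpha'+\theta=90^\circ-\theta-\rho$. Take the side with normal $x$ through $T$. At the left end of this interval, $T$ is at distance $1$ from the apex in the direction $180^\circ-2\theta$, so $T'$ is at least as far. At the right end, the apex is $A+u(-\rho)$, which is at distance $1$ from $T'$. By (2) and interpolation, $T'$ is at distance at least $1$ throughout. ∎

## 3 The main result

**Theorem 6.** *With $\ell$ and $\ell^*$ given by (3) and (4),*
$$L(\theta)=\begin{cases}\displaystyle\min_{e_0\le e\le e_1}\ell(e),&0<\theta\le20^\circ,\\[2mm] \displaystyle\min_{\beta_0\le\beta\le\beta_1}\ell^*(\beta),&20^\circ\le\theta\le30^\circ.\end{cases}$$
*An arch that attains the minimum is a shortest escape path.*

*Proof.* Let $L_0$ be the stated minimum. Lemma 5 gives $L(\theta)\le L_0$.

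Let $\delta=30^\circ-\theta$, in radians, so that $2\sigma\le1-1.73\delta$. In the two ranges we have, respectively,
$$L_0\le\ell(e_1)=\frac{2\sigma}{\cos\delta},\qquad L_0\le\ell^*(\beta_1)=2\sigma(\cos\delta+\sin\delta\tan\beta_1)\le2\sigma(1+0.18\delta). \tag{5}$$
Now $4\cos\delta=2\sqrt3\cos\theta+2\sigma\ge3+2\sigma$, and $(1+0.18\delta)(4-1.73\delta)\le4$. So in both ranges
$$L_0\le\frac{8\sigma}{3+2\sigma}\le1. \tag{6}$$

Suppose that some escape path $\gamma$ is shorter than $L_0$. We may assume that $\gamma$ is reduced (compare [13]). Indeed, its hull has interior, since a segment shorter than $1$ does not escape. Dilate $\gamma$ slightly about an interior point of its hull, and inscribe a polygonal arc whose hull contains the original hull. A shortest path through the corners of the new hull has no crossing, and it is still an escape path shorter than $L_0$.

No wedge containing $\gamma$ has its apex on $\gamma$, because $\gamma$ is shorter than $1$. So Lemma 1 applies. In each of three cases we show that the length of $\gamma$ is at least $L_0$.

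**Case 1. The edges $A_1B_1$ and $A_2B_2$ differ.**

Let $n_j$ be the inner unit normal of the side containing $A_jB_j$, and $n_j'$ that of the side through $M_j$. For some $\omega_1,\omega_2\in[0,\theta]$,
$$p:=\sigma\frac{Y-V_1}{|Y-V_1|}=\cos(\theta-\omega_1)\,n_1+\cos\omega_1\,n_1',$$
$$q:=\sigma\frac{X-V_2}{|X-V_2|}=\cos(\theta-\omega_2)\,n_2+\cos\omega_2\,n_2'.$$
Write $t_\pm=\max(\pm t,0)$. Put $v=p-q$, $\varepsilon=(1-2\sigma)/3$, and
$$y_1=(v\cdot n_1)_++\varepsilon,\qquad y_2=(v\cdot n_2)_-+\varepsilon,\qquad x_j=\cos(\theta-\omega_j)-y_j .$$
Assign vectors to points as follows. By Lemma 1 the columns are in order along $\gamma$, while two points in one column may come in either order.

| $X,\ A_1$ | $M_1$ | $B_1,\ A_2$ | $M_2$ | $B_2,\ Y$ |
|---|---|---|---|---|
| $q,\ -x_1n_1$ | $-\cos\omega_1\,n_1'$ | $-y_1n_1,\ -y_2n_2$ | $-\cos\omega_2\,n_2'$ | $-x_2n_2,\ p$ |

The vectors sum to zero. Their products with their points sum to $p\cdot(Y-V_1)+q\cdot(X-V_2)\ge2\sigma$. We claim that every partial sum has norm at most $K=1-3\varepsilon/4=(3+2\sigma)/4$.

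Before $M_1$ the possible sums are $q$, $-x_1n_1$ and $q-x_1n_1$. Since $p\cdot n_1=\sigma\sin\omega_1\ge0$, we have $(v\cdot n_1)_-\le\sigma$ and
$$x_1=q\cdot n_1+c,\qquad\text{where } c=\cos\theta\cos\omega_1-(v\cdot n_1)_--\varepsilon .$$
Here $0<\frac34-\sigma-\varepsilon\le c\le\cos\theta-\varepsilon$. So $-\sigma\le x_1\le1-\varepsilon$, and, as $\varepsilon\le1/3$,
$$|q-x_1n_1|^2\le\sigma^2+c^2\le1-\sqrt3\,\varepsilon+\varepsilon^2\le K^2 .$$
The sums after $M_2$ are handled in the same way from the other end.

Between $M_1$ and $M_2$ each sum is $-v$, plus possibly $y_1n_1$, plus possibly $-y_2n_2$. It therefore differs by a vector of norm at most $2\varepsilon$ from $-(I-\Pi_1-\Pi_2)v$, where $\Pi_j$ is zero or the orthogonal projection on $n_j$. This symmetric matrix has eigenvalues in $[-1,1]$. So the sum has norm at most $2\sigma+2\varepsilon=1-\varepsilon$.

By Lemma 2(1) and (6), the length of $\gamma$ is at least $2\sigma/K\ge L_0$.

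In the remaining cases the two edges coincide. Place $\gamma$ as in Lemma 1(3), with the edge on the horizontal axis. The support lines with normals $180^\circ-\theta/2$ and $\theta/2$ meet this axis at points $A$ and $B$. Translate so that $A=(-e/2,0)$ and $B=(e/2,0)$. These points need not lie on $\gamma$, but
$$h(x)\le B\cdot u(x)\ \text{ on }[-90^\circ,\theta/2],\ \text{ with equality at both ends}. \tag{7}$$

The two lines and the axis bound an isosceles triangle with apex angle $\theta$ that contains $\gamma$. Its legs have length at least $1$, so $e\ge e_0$. Likewise, the line through $B$ cuts an isosceles triangle from the wedge at $V_1$, so $|V_1B|\ge1$. With the mirror statement, this gives
$$h(90^\circ\pm\theta)\ge\sigma(1-e/2). \tag{8}$$

For $\theta\le n\le30^\circ$ we can write $w(n)=\mu_0w(0)+\lambda u(\theta/2)$ with $0<\mu_0=\cos(n-\theta/2)/\cos(\theta/2)\le1$. A system *starts with* $w(n)$ if it begins with these two atoms, at $-90^\circ$ and $\theta/2$. By (7) they contribute $B\cdot w(n)$ to its value.

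**Case 2. The edges coincide and $\theta\le20^\circ$.**

Put $T=(0,(1-e/2)\tan\theta)$. Then (8) says that $h(90^\circ\pm\theta)\ge T\cdot u(90^\circ\pm\theta)$.

First suppose that $e>e_1$. Start with $w(30^\circ)$ and add an atom of weight $\cos30^\circ/\cos\theta$ at $90^\circ-\theta$. The total is $(\sin(30^\circ+\theta)/\cos\theta,\,0)$, so this is a system. By Lemma 2(2), the length of $\gamma$ is at least
$$2(B-T)\cdot w(30^\circ)=e/2+\sqrt3\,(1-e/2)\tan\theta .$$
This increases with $e$ and equals $\ell(e_1)$ at $e=e_1$.

Now let $e\le e_1$, and use the notation of Lemma 3. For $\alpha\le x\le\alpha'$ define $r$ by $\sigma r=h(x)-A\cdot u(x)$. Both $\mathcal D(x)$ and $\mathcal U(x)$ contain $\gamma$.

Seen from the apex of $\mathcal D(x)$, the farthest point of $\gamma$ has direction in $[-90^\circ,0]$. By (7), $B$ is at least as far. So $r\ge r_B(x)$ by (2).

To treat $\mathcal U(x)$, put $\chi=\alpha'+\theta$. Let $T^*$ be the intersection of the support lines with normals $90^\circ\pm\chi$, and let $\eta=|T^*-T|$. Since $\theta<\chi$, (8) gives $(T^*-T)\cdot u(90^\circ\pm\theta)\ge0$. Hence $T^*$ is higher than $T$ by at least $\sigma\eta$.

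Seen from the apex $W$ of $\mathcal U(x)$, the farthest point of $\gamma$ has direction in $[90^\circ,90^\circ+\chi]$. So $|WT^*|\ge1$ and $|WT|\ge1-\eta$. If $r<r_T=r_T(x)$, then
$$2\eta\ge1-|WT|^2=(r_T-r)\big(r_T+r+2d\sin(\tau-\theta-x)\big)\ge1.3\,(r_T-r),$$
because $r\ge r_B(x)\ge1-e>0.65$. This can happen only for $x>\alpha^*$. Since $0.092\cdot2/1.3<1/7$, we conclude that
$$\int_\alpha^{\alpha'}h\,dx\ge\int_\alpha^{\alpha'}G\,dx-\frac{\sigma\eta}7 .$$

Form a measure that starts with $w(\alpha)$, continues with $dx$ on $[\alpha,\alpha']$, and ends with two positive atoms. The first, at $90^\circ-\chi$, contributes the vector $f=(\tan\chi,1)/7$. The second, at $90^\circ-\theta$, has weight $(\cos\alpha'-1/7)/\cos\theta$.

We check that this is a system. On $[\alpha,\alpha']$ the partial sums are $w(x)$. Next, $|w(\alpha')+f|\le1$ is equivalent to $1/7\le2\cos\chi\cos(\chi+\alpha')$, and $2\cos51^\circ\cos82^\circ>0.17$. As $|f|<0.23$, the direction of $w(\alpha')+f$ is within $14^\circ$ of that of $w(\alpha')$. So this sum lies in $\Omega$. The total is horizontal, with first coordinate
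$$\frac{\sin\chi-\sigma/7}{\cos\theta}+\frac{\tan\chi}7<0.78+0.18,$$
where we used $\chi<51^\circ$ and $\cos\theta\ge1-0.177\sigma$.

By (3), the value of this system is at least $\ell(e)/2+f\cdot(T^*-T)-\sigma\eta/7$. Add the corresponding bound for the mirror image. The horizontal parts of $T^*-T$ cancel, and the vertical parts contribute at least $2\sigma\eta/7$. So the length of $\gamma$ is at least $\ell(e)$.

**Case 3. The edges coincide and $\theta\ge20^\circ$.**

If $e\le E(\beta_1)$, choose $\beta\in[\beta_0,\beta_1]$ with $E(\beta)=e$. Otherwise take $\beta=\beta_1$. Put
$$n=\max(\nu,\theta),\qquad O=B-u(\rho),\qquad T=O+u(\rho+2a),\qquad S=A+(b,H).$$
Then $n\le30^\circ$ and $T-S=(e-E,0)$. Define $J=(B-S)\cdot w(n)+S\cdot(1,0)$, so that
$$2J=2(e-b)\sin n+2H\cos n+2b-e .$$

If $n=\nu$, then $2J=\ell^*(\beta)$. This includes the case $e>E$, in which $n=30^\circ$ and $e$ cancels. If $\nu<\theta$, then $2J=2\sigma+(1-2\sigma)(2b-E)$. By Lemma 4(2) this does not increase with $\beta$, and it equals $\ell^*$ at the larger parameter where $\nu=\theta$. Thus $2J\ge L_0$ in all cases.

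Put
$$m=\frac{\cos\theta-\sin(n+\theta)}{\sin\rho}\ge0,\qquad s=\big(O\cdot u(90^\circ+\theta+\rho)-h(90^\circ+\theta+\rho)\big)_+ ,$$
and let $\bar s$ be the number $s$ for the mirror image of $\gamma$. By (8) and the definition of $\bar s$,
$$h(90^\circ-\theta)\ge S\cdot u(90^\circ-\theta),\qquad h(90^\circ-\theta-\rho)\ge S\cdot u(90^\circ-\theta-\rho)-\bar s. \tag{9}$$
We will find a system with total $(1,0)$ and value at least
$$J+ms-m\bar s. \tag{10}$$
The same argument for the mirror image gives the value $J+m\bar s-ms$. Lemma 2(2) then shows that the length of $\gamma$ is at least $2J$.

*The systems.* Lemma 4(4) gives $\nu\ge25^\circ$, $\theta\ge30^\circ-\beta$ and $n+\theta\ge60^\circ-\beta$. Hence
$$m\le\frac{\cos(30^\circ-\beta)-\sin(60^\circ-\beta)}{\sin2\beta}=\frac1{2\cos\beta},\qquad 2\sin a=\frac{\sigma\cos(\theta+\beta)}{\cos\beta\cos\nu}>\frac{0.845\,\sigma}{\cos\beta}.$$

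For $0\le\omega\le2a$ put $\psi=\omega+n-\nu$. Then $0\le\psi\le n+\nu-2\rho\le32^\circ$, so $\cos\psi>0.848$. Let $z=0$ or $z=m\sigma/\cos\psi$, and put $t=z/(2\sin a)$. The bounds above give $t<0.7$. Define
$$p=(1-t)w(n)+t\,w(n+\omega-2a),\qquad q=(1-t)w(n)+t\,w(n+\omega).$$
Both points lie in $\Omega$, since $2a\le\theta\le n\le30^\circ$. Also $q-p=z\,u(\rho+\psi)$.

Place atoms of weights $\mu_0,k,\lambda,z,m',\kappa$ at the angles
$$-90^\circ\le\rho-90^\circ\le\theta/2\le\rho+\psi\le90^\circ-\theta-\rho\le90^\circ-\theta,$$
so that the first three vectors sum to $p$ and the last two sum to $(1,0)-q$. We show that this gives a system with
$$0\le m'\le m,\qquad \kappa>0,\qquad 0\le k\le z\cos(\psi-\theta)/\sigma. \tag{11}$$

*The last two atoms.* Taking products with $u(-\theta)$ and $u(-\theta-\rho)$ gives
$$m'\sin\rho=\cos\theta-q\cdot u(-\theta),\qquad \kappa\sin\rho=q\cdot u(-\theta-\rho)-\cos(\theta+\rho).$$
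We have $n+\theta+2a\le90^\circ$ and $n+\theta+a\ge2\nu+\theta-\rho\ge90^\circ-3\beta$. Therefore
$$0\le m-m'=t\,\frac{\sin(n+\theta+\omega)-\sin(n+\theta)}{\sin\rho}\le z\,\frac{\sin3\beta}{\sin2\beta}\le\frac{3z}2\le m .$$

Since $m'\ge0$, the point $q$ is not in the open cap of the unit disk beyond the chord from $u(-2\theta)$ to $u(0)$. So it is not in the smaller cap beyond the chord from $u(-2\theta)$ to $u(-2\rho)$. This means that $q\cdot u(-\theta-\rho)\le\cos(\theta-\rho)$, that is, $\kappa\le2\sigma$.

For $x\in[n,n+2a]$, the angle $x+\theta+\rho$ lies in $[60^\circ+\beta,\,120^\circ-\rho]$. Hence
$$\kappa\sin\rho\ge\sin(60^\circ+\beta)-\cos(30^\circ+\beta)=\sin\beta,$$
and $\kappa\ge1/2$.

The last proper partial sum is $(1,0)-\kappa u(90^\circ-\theta)$. For $\kappa=2\sigma$ this is $u(-2\theta)\in\Omega$. For $\kappa=1/2$ it lies on the chord from $u(-2\theta)$ to $u(0)$, so it is within distance $1$ of both $0$ and $w(60^\circ)$. Its squared distance from $w(0)$ is then $9/4-\sigma-\cos\theta<1$. By convexity, the partial sum lies in $\Omega$.

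*The first three atoms.* Put $C=\cos(\theta/2)$ and $Q=p\cdot w(\theta/2)$. Since $n\ge\theta$, we have $0<Q\le C+t(1-C)$. It suffices to find $P=\mu_0w(0)+k\,w(\rho)\in\Omega$ with $0\le\mu_0\le1$ and $P\cdot w(\theta/2)=Q$. Then $p-P$ is a multiple of $u(\theta/2)$, which defines $\lambda$.

If $Q\le C$, as is the case when $z=0$, take $k=0$ and $\mu_0=Q/C$.

Otherwise take $P=w(y)$ with $y=\theta/2-\arccos Q$. We have $1-Q^2\ge(1-t)(1-C^2)$, and $\sqrt{1-t}\ge1-0.65t$ for $t\le0.7$. So
$$\sin y=Q\sin(\theta/2)-C\sqrt{1-Q^2}\le t(1-0.35C)\sin(\theta/2)<0.172\,t .$$
In particular $y<\rho$, and $\mu_0=\sin(\rho-y)/\sin\rho$ lies in $[0,1]$. Finally, $k=\sin y/\sin\rho$ satisfies (11), because
$$z\cos(\psi-\theta)\sin\rho/\sigma\ge0.845\,t\cos30^\circ\sin14^\circ>0.176\,t .$$

*The value.* If $s=0$, take $z=0$. Then (7) and (9) give (10).

Suppose that $s>0$. The supporting wedge with normals $\rho-90^\circ$ and $90^\circ+\theta+\rho$ has apex
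$$W=O+\frac s\sigma\,u(\rho)+\frac{s'}\sigma\,u(\rho+\theta),\qquad s'=B\cdot w(\rho)-h(\rho-90^\circ)\ge0 .$$
So $\gamma$ contains a point $Y=W+r\,u(\rho+\omega)$ with $r\ge1$ and $0\le\omega\le\theta$.

If $\omega>2a$, again take $z=0$. The last two vectors sum to $f=(1,0)-w(n)$, whose direction $45^\circ+n/2$ exceeds $\rho+\theta$. Also $f\cdot u(\rho)=\cos\rho-\sin(n-\rho)>0.6>m\sigma$. So these two atoms contribute at least
$$f\cdot Y\ge f\cdot T+(s/\sigma)\,f\cdot u(\rho)\ge f\cdot S+ms,$$
and (10) follows.

If $\omega\le2a$, use this $\omega$ with $z=m\sigma/\cos\psi$. Put $Y_0=O+u(\rho+\omega)$. By (7), (9) and (11),

- the first three atoms contribute $p\cdot B-ks'$;
- the fourth contributes at least $(q-p)\cdot Y\ge(q-p)\cdot Y_0+ms+ks'$;
- the last two contribute at least $((1,0)-q)\cdot S-m\bar s$.

Taking $O$ as origin and using $u(y)\cdot w(x)=\sin(x-y)$, we find
$$p\cdot B+(q-p)\cdot Y_0-q\cdot T=2\sin a\cos(n-\nu)=(B-T)\cdot w(n).$$
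Moreover $q\cdot(T-S)\ge w(n)\cdot(T-S)$. Adding the three contributions gives (10).

Every case contradicts the choice of $\gamma$. Hence $L(\theta)=L_0$. ∎

The theorem gives $L(20^\circ)=4\sin10^\circ$ and, numerically, $L(10^\circ)\approx0.368$ and $L(25^\circ)\approx0.853$. For $\theta<20^\circ$ the minimum is not at $e_1$, because $\ell(e)=2d+O((e_1-e)^2)$ and $d$ has positive derivative in $e$. So all four elliptic arcs are present.

**Corollary 7.** *For $\theta\le30^\circ$, the least radius of a sector of angle $\theta$ that covers all unit arcs is $1/L(\theta)$. Among all sectors that cover all unit arcs, only the $30^\circ$ sector of unit radius has the least area $\pi/12$.*

*Proof.* The first statement follows by scaling and compactness, and the $30^\circ$ sector is a cover by [8].

For $\theta<30^\circ$ we need $L(\theta)^2<6\theta/\pi$. If $\theta\le20^\circ$, then (5) gives $L^2\le16\theta^2/3<6\theta/\pi$. If $20^\circ<\theta<30^\circ$, it gives $L^2\le(1-1.5\delta)^2<1-6\delta/\pi$.

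For $\theta>30^\circ$ we use only that a cover has diameter at least $1$. Its area is then at least $\theta/2$ up to $60^\circ$, at least $\theta/(8\sin^2(\theta/2))$ from $60^\circ$ to $180^\circ$, and at least $\pi/8$ beyond. Each of these exceeds $\pi/12$. ∎

It remains to prove Lemma 1.

*Proof of Lemma 1.* Let $X_1,\dots,X_N$ be the vertices in order. The subarcs $X_1\dots X_j$ and $X_{j+1}\dots X_N$ are disjoint and lie in the hull, so their vertices cannot interlace on its boundary. This proves the first assertion.

Hence the outer normals at $X_1,\dots,X_j$ form an interval $I_j$. For $1<j<N$, the interval $I_j$ extends $I_{j-1}$ at one end. The end that stays fixed is normal to the unique hull edge $F_j$ that joins a vertex before $X_j$ to a vertex after $X_j$.

Let $i$ and $k$ be the least indices with $|I_i|\ge180^\circ-\theta$ and $|I_k|\ge180^\circ+\theta$. The hypothesis on the endpoints gives $1<i\le k<N$. Choose intervals $J_1$ and $J_2$ of exactly these two lengths, with $I_{i-1}\subset J_1\subseteq I_i$ and $I_{k-1}\subset J_2\subseteq I_k$. Then $J_1\subset J_2$.

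The support lines at the ends of $J_1$ bound the first wedge. One contains $A_1B_1=F_i$, and the other contains $M_1=X_i$. In the same way $J_2$ gives the second wedge, with $A_2B_2=F_k$ and $M_2=X_k$.

The second wedge opens toward the midpoint of $J_2$, which is within $\theta$ of the midpoint of $J_1$. So the direction of $X-V_2$ is within $3\theta/2$ of the midpoint of $J_1$, and it lies in $J_1$. Since $X$ is the only support point in this direction, $X\preceq X_i$. Likewise the direction of $Y-V_1$ lies outside $J_2$, so $Y\succeq X_k$. This proves part 1.

If $B_1\succ X_k$, then $F_i$ joins a vertex before $X_k$ to one after it, so $F_i=F_k$. The same follows if $A_2\prec X_i$. This proves part 2.

If $F_i=F_k$, then in the stated position $J_1=[90^\circ+\theta,270^\circ]$ and $J_2=[90^\circ-\theta,270^\circ]$. The run $X_1,\dots,X_i$ has ends $M_1$ and $A_1$ on the hull, and the run $X_k,\dots,X_N$ has ends $B_1$ and $M_2$. This proves part 3. ∎
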